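\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title[Lam\'e parameters from internal displacements]
{A short proof of the stable reconstruction of Lam\'e parameters from internal displacements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 35R30; Secondary: 35Q74.}
\keywords{Inverse problems, elastography, elasticity system, Lam\'e parameters}

\begin{document}

\begin{abstract}
Elastography seeks the stiffness of a tissue from displacements measured inside it. R.-Y.~Lai used complex geometrical optics solutions to show that, for an open set of boundary data, finitely many displacement fields determine both Lam\'e parameters with Lipschitz stability. We give a short proof of this theorem which covers dimensions $n=2,3$ together and needs only standard elliptic regularity. A duality argument shows that the gradient of a solution and the gradient of its divergence can be prescribed at any point. A dimension count then gives $3n+1$ fields that work on the whole domain.
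\end{abstract}

\maketitle

\section{Introduction}

Hybrid imaging methods pair a modality of high resolution with one that is sensitive to the type of tissue. The inversion has two steps. The first produces a physical field inside the body, and the second recovers material coefficients from that field. In transient elastography, ultrasound is used to track the displacement caused by an elastic wave, and the coefficients are the Lam\'e parameters; see \cite{MZM}. This paper concerns the second step.

Let $\Omega\subset\R^n$, $n=2,3$, be a bounded domain with smooth boundary. At a frequency $k\in\R$, the displacement $u$ solves
\begin{equation}\label{system}
\begin{cases}
Lu:=\nabla\cdot\big(\lambda(\nabla\cdot u)I+2\mu S(\nabla u)\big)+k^2u=0&\text{in }\Omega,\\
u=g&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $S(A)=(A+A^T)/2$. As in \cite{L}, we assume that $k$ is not an eigenvalue, that is, $g=0$ implies $u=0$. We write $u_g$ for the solution. Boundary data $g^{(1)},\dots,g^{(J)}$ produce the internal data
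\[
H=(u^{(j)})_{1\le j\le J},\qquad u^{(j)}=u_{g^{(j)}}.
\]
Let $\mathcal P$ be the class of pairs $(\lambda,\mu)\in C^7(\overline\Omega)\times C^9(\overline\Omega)$ that are positive on $\overline\Omega$ and whose norms lie between fixed constants $0<m\le M$. A tilde marks the operator, solutions and internal data of a second pair $(\tilde\lambda,\tilde\mu)$, with the same boundary data. We prove the main theorem of Lai \cite{L} in the following form.

\begin{theorem}\label{main}
Let $(\lambda,\mu)\in\mathcal P$, let $0<\alpha<1$, and let $J\ge 3n+1$ be any integer. There is a nonempty open set $\mathcal U\subset C^{2,\alpha}(\partial\Omega;\R^n)^J$ with the following property. If $(g^{(j)})_{1\le j\le J}\in\mathcal U$, and $(\tilde\lambda,\tilde\mu)\in\mathcal P$ satisfies $\tilde\mu=\mu$ on $\partial\Omega$, then
\begin{equation}\label{stab}
\|\mu-\tilde\mu\|_{C^1(\overline\Omega)}+\|\lambda-\tilde\lambda\|_{C^1(\overline\Omega)}
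\le C\|H-\tilde H\|_{C^2(\Omega)},
\end{equation}
with $C$ independent of $(\tilde\lambda,\tilde\mu)$. In particular, $H=\tilde H$ implies $(\lambda,\mu)=(\tilde\lambda,\tilde\mu)$.
\end{theorem}

The estimate in \cite{L} has $C^0$ norms on the left. As there, the open set depends on $(\lambda,\mu)$, and no value of $\lambda$ is given. Complex boundary data are covered by applying the theorem to their real parts.

Lai's proof rests on the complex geometrical optics solutions of Eskin and Ralston \cite{ER}. It makes separate constructions for each parameter and each dimension, and patches local estimates over a finite cover. Later work relies on Runge approximation. Bal, Bellis, Imperiale and Monard \cite{BBIM} obtain stability under a determinant condition when both parameters are known at a point, and Bal, Monard and Uhlmann \cite{BMU} reconstruct anisotropic tensors locally. For scalar equations, Alberti and Capdeboscq \cite{AC} combine Runge approximation with Whitney's projection argument to make such conditions global, and they name elasticity as a possible application. Our proof is closest to this second line of work, but it constructs no special or local solutions and uses no approximation theorem. The little unique continuation that it needs is proved below.

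The paper is arranged as follows. Section~\ref{point} shows that certain derivatives of a solution can be prescribed at a point. Section~\ref{recon} proves Theorem~\ref{main}. Section~\ref{remarks}, which is not needed for that proof, lowers the number of fields to four and weakens the topology on the boundary data.

\section{Solutions of the elasticity system with prescribed derivatives}\label{point}

We use the Schauder theory of strongly elliptic systems \cite{ADN,M} in the following form. Since $k$ is not an eigenvalue, for $s=0,1$ and $0<\alpha<1$ the map $u\mapsto(Lu,u|_{\partial\Omega})$ is an isomorphism
\begin{equation}\label{schauder}
C^{s+2,\alpha}(\overline\Omega)\longrightarrow C^{s,\alpha}(\overline\Omega)\times C^{s+2,\alpha}(\partial\Omega).
\end{equation}
In particular $u_g\in C^3(\overline\Omega)$ when $g$ is smooth.

Extend $\lambda$ and $\mu$ to positive $C^7$ functions on $\R^n$. The operator $L$ is formally self-adjoint. For a vector field $w$ with $f=\nabla\cdot w$, the product rule gives
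\begin{align}
Lw&=\mu\Delta w+(\lambda+\mu)\nabla f+f\nabla\lambda+2S(\nabla w)\nabla\mu+k^2w,\label{expand}\\
\nabla\cdot Lw&=(\lambda+2\mu)\Delta f+2\nabla\mu\cdot\Delta w+2\nabla(\lambda+\mu)\cdot\nabla f\notag\\
&\qquad+2\nabla^2\mu:\nabla w+(\Delta\lambda+k^2)f.\notag
\end{align}
All coefficients here are $C^5$, and multiplication by a $C^5$ function is continuous on $H^s_{\rm loc}$ for integers $|s|\le5$. So both identities extend by density to $w\in H^{-2}(\R^n)$. On an open set where $Lw=0$, solve the first for $\Delta w$ and insert the result in the second. Then $W=(w,f)^T$ satisfies the reduced system
\begin{equation}\label{reduced}
\Delta W=\sum_{i=1}^nA_i(x)\,\partial_iW+B(x)W
\end{equation}
with $C^5$ matrices $A_i,B$. Adjoining the divergence in this way is a classical device; see \cite{AITY}.

The first lemma is an easy case of unique continuation. The weighted inequality in its proof is a special case of an inequality of Treves \cite{T}.

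\begin{lemma}\label{dirac}
Let $w\in H^{-2}(\R^n;\R^n)$ have compact support, and suppose that $Lw=0$ in $\R^n\setminus\{0\}$. Then $w=c\,\delta_0$ for some $c\in\R^n$.
\end{lemma}

\begin{proof}
We have $W\in H^{-3}$. If $W\in H^s_{\rm loc}(\R^n\setminus\{0\})$ for an integer $-3\le s\le1$, then $\Delta W\in H^{s-1}_{\rm loc}$ there by \eqref{reduced}, and so $W\in H^{s+1}_{\rm loc}$ there. Hence $W\in H^2_{\rm loc}(\R^n\setminus\{0\})$.

Next, for compactly supported $V\in H^2(\R^n)$ and $\tau\ge1$,
\begin{equation}\label{carleman}
\tau\int e^{\tau|x|^2}\big(|V|^2+|\nabla V|^2\big)\,dx\le\int e^{\tau|x|^2}|\Delta V|^2\,dx.
\end{equation}
It suffices to check this for real scalar $V\in C_c^\infty$. Put $z=e^{\tau|x|^2/2}V$ and $E=\int(|\nabla z|^2+\tau^2|x|^2z^2)$. Then $e^{\tau|x|^2/2}\Delta V=Y+Z$, where
\[
Y=\Delta z+\tau^2|x|^2z,\qquad Z=-\tau(2x\cdot\nabla z+nz).
\]
Integration by parts gives $\int YZ=2\tau E$, so the right side of \eqref{carleman} is at least $4\tau E$. The left side is at most $3\tau E$, because
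\[
\int|\nabla z-\tau xz|^2\le2E,\qquad n\tau\int z^2=-2\tau\int z\,x\cdot\nabla z\le E.
\]

Now fix $r>0$. Apply \eqref{carleman} to $V=\chi W$, where $\chi$ is smooth, vanishes near $0$, and equals $1$ for $|x|\ge r$. By \eqref{reduced}, $|\Delta V|^2\le C(|V|^2+|\nabla V|^2)$ for $|x|>r$. For large $\tau$ we absorb this part of the integral into the left side and divide by $e^{\tau r^2}$, which gives
\[
(\tau-C)\int_{|x|>r}|W|^2\,dx\le\int_{|x|<r}|\Delta V|^2\,dx.
\]
Letting $\tau\to\infty$ shows that $W=0$ for $|x|>r$. Thus $w$ is supported at the origin, and its Fourier transform $\hat w$ is a polynomial. Since $(1+|\xi|^2)^{-1}\hat w\in L^2(\R^n)$ and $n\ge2$, this polynomial is constant.
\end{proof}

The next lemma takes the place of the special solutions in \cite{L,BMU}. The duality behind it goes back to Lax \cite{Lax}. For scalar equations, Bal and Courdurier \cite{BC} likewise apply unique continuation to an adjoint solution with a point source.

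\begin{lemma}\label{jets}
For every $x_0\in\overline\Omega$, the linear map
\[
g\longmapsto\big(\nabla u_g(x_0),\ \nabla(\nabla\cdot u_g)(x_0)\big)
\]
sends $C^\infty(\partial\Omega;\R^n)$ onto $\R^{n\times n}\times\R^n$.
\end{lemma}

\begin{proof}
Translate so that $x_0=0$. Suppose that the functional
\[
\ell(u)=X:\nabla u(0)+y\cdot\nabla(\nabla\cdot u)(0),\qquad X\in\R^{n\times n},\ y\in\R^n,
\]
vanishes on $u_g$ for every smooth $g$. We must show that $X=0$ and $y=0$.

Since $n\le3$, $H^2(\R^n)$ embeds in $C^{0,1/2}(\R^n)$. For $F\in H^2(\R^n;\R^n)$, let $GF\in C^{2,1/2}(\overline\Omega)$ solve $L(GF)=F$ in $\Omega$ with zero boundary values. By \eqref{schauder}, the formula
\[
\langle w,F\rangle=\ell(GF)
\]
defines $w\in H^{-2}(\R^n;\R^n)$, and $w$ is supported in $\overline\Omega$. If $\phi\in C_c^\infty(\R^n;\R^n)$, then $\phi-GL\phi=u_g$ in $\Omega$, with $g=\phi|_{\partial\Omega}$. Therefore
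\[
\langle Lw,\phi\rangle=\langle w,L\phi\rangle=\ell(GL\phi)=\ell(\phi).
\]
In particular $Lw=0$ away from the origin. Lemma~\ref{dirac} gives $w=c\,\delta_0$, so that
\[
\ell(\phi)=c\cdot L\phi(0).
\]
Both sides depend only on $\phi$ near $0$, so we may take $\phi$ to be a polynomial. For $j\ne i$, the field $\phi=x_j^2e_i$ is divergence free and vanishes to second order at $0$. It gives $0=2\mu(0)c_i$. Hence $c=0$, and $\ell$ vanishes on all polynomials. Linear fields now give $X=0$, and $\phi=|x|^2y$ gives $2|y|^2=0$.
\end{proof}

\section{Reconstruction of Lam\'e parameters in two and three dimensions}\label{recon}

\subsection{Reconstruction of $\mu$ and $\lambda$}

For $v=(v_0,p,q)\in\R\times\R^n\times\R^n$, define
\[
P_vu=v_0\nabla(\nabla\cdot u)+(\nabla\cdot u)\,p+2S(\nabla u)\,q.
\]
This involves only the derivatives that Lemma~\ref{jets} controls. Put $a=\tilde\lambda-\lambda$ and $b=\tilde\mu-\mu$. If $Lu=0$ and $\tilde L\tilde u=0$, then by \eqref{expand}
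\begin{equation}\label{difference}
\tilde L(u-\tilde u)=(\tilde L-L)u=P_{(a,\nabla a,\nabla b)}u+b\,\big(\Delta u+\nabla(\nabla\cdot u)\big).
\end{equation}
We use this identity to estimate $a$, $\nabla a$ and $\nabla b$ together, and then integrate along a curve as in \cite{L,BBIM}.

\begin{lemma}\label{conditional}
Let $u^{(1)},\dots,u^{(J)}\in C^2(\overline\Omega)$ solve $Lu=0$. Assume that, for some $c_0>0$,
\begin{equation}\label{rank}
\sum_{j=1}^J|P_vu^{(j)}(x)|\ge c_0|v|\qquad\text{for all }x\in\overline\Omega,\ v\in\R^{2n+1}.
\end{equation}
Then \eqref{stab} holds for every $(\tilde\lambda,\tilde\mu)\in\mathcal P$ with $\tilde\mu=\mu$ on $\partial\Omega$. The constant depends only on $\Omega$, $k$, $M$, $c_0$ and $\|H\|_{C^2(\Omega)}$.
\end{lemma}

\begin{proof}
Let $D=\|H-\tilde H\|_{C^2(\Omega)}$. For $u=u^{(j)}$ and $\tilde u=\tilde u^{(j)}$, the left side of \eqref{difference} is bounded by $CD$. So \eqref{rank}, with $v=(a,\nabla a,\nabla b)(x)$, gives
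\begin{equation}\label{pointwise}
|a|+|\nabla a|+|\nabla b|\le C(D+|b|)\qquad\text{in }\Omega.
\end{equation}
Given $x\in\Omega$, let $\psi(t)$ be the unit speed segment from a nearest boundary point to $x$. It lies in $\Omega$ for $t>0$. The function $\beta=b\circ\psi$ satisfies $\beta(0)=0$ and $|\beta'|\le C(D+|\beta|)$. By Gronwall's inequality, $|b(x)|\le(e^{C\operatorname{diam}\Omega}-1)D$. Inserting this in \eqref{pointwise} proves \eqref{stab}.
\end{proof}

\subsection{Global reconstruction}

It remains to arrange \eqref{rank}. By homogeneity and compactness, it says that the functions $(x,v)\mapsto P_vu^{(j)}(x)$ have no common zero on
\[
K=\overline\Omega\times\{v\in\R^{2n+1}:|v|=1\}.
\]
This set has dimension $3n$, which is why $3n+1$ fields suffice. The count below is a one-step form of the Whitney argument used in \cite{GW,AC}.

\begin{lemma}\label{count}
If $J\ge3n+1$, there are smooth boundary data $g^{(1)},\dots,g^{(J)}$ whose solutions satisfy \eqref{rank}.
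\end{lemma}

\begin{proof}
For each $\zeta=(x,v)\in K$, Lemma~\ref{jets} provides a smooth $g$ with $P_vu_g(x)\ne0$. Indeed, if $v_0\ne0$, prescribe $\nabla u_g(x)=0$ and $\nabla(\nabla\cdot u_g)(x)=e_1$. If $v_0=0$ and $q\ne0$, prescribe $\nabla u_g(x)=\xi\otimes q$ with $0\ne\xi\perp q$, which gives $P_vu_g(x)=|q|^2\xi$. If $v_0=0$ and $q=0$, prescribe $\nabla u_g(x)=I$, which gives $np$.

By compactness there are smooth data $h_1,\dots,h_N$ such that, at each $\zeta\in K$, some $P_vu_{h_i}(x)$ is nonzero. For $t\in Q=[-1,1]^N$ put
\[
U_t=\sum_{i=1}^Nt_iu_{h_i},\qquad\Phi(\zeta,t)=P_vU_t(x).
\]
Since $u_{h_i}\in C^3(\overline\Omega)$, the function $\Phi$ is Lipschitz in $\zeta$, uniformly in $t\in Q$. It is linear in $t$, and the largest modulus of its coefficients has a positive lower bound on $K$. Integrating first in the variable $t_i$ that carries this coefficient, we get
\begin{equation}\label{slab}
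\big|\{t\in Q:|\Phi(\zeta,t)|\le\varepsilon\}\big|\le C\varepsilon\qquad\text{for all }\zeta\in K,\ \varepsilon>0.
\end{equation}

Call $(t^1,\dots,t^J)\in Q^J$ bad if the functions $\Phi(\cdot,t^j)$ have a common zero in $K$. For $0<\varepsilon<1$, cover $K$ by at most $C\varepsilon^{-3n}$ balls of radius $\varepsilon$ with centers in $K$. For a bad tuple, one of the centers $\zeta$ satisfies $|\Phi(\zeta,t^j)|\le C\varepsilon$ for every $j$. By \eqref{slab}, the bad tuples therefore lie in a set of measure at most $C\varepsilon^{J-3n}$. Letting $\varepsilon\to0$, we see that almost no tuple is bad. Take one that is not, and set $g^{(j)}=\sum_it^j_ih_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mathcal U$ consist of the data in $C^{2,\alpha}(\partial\Omega;\R^n)^J$ whose solutions satisfy \eqref{rank} for some $c_0>0$. It is nonempty by Lemma~\ref{count}. It is open because $|P_vu_g(x)|\le C|v|\,\|g\|_{C^{2,\alpha}(\partial\Omega)}$ by \eqref{schauder}. Lemma~\ref{conditional} gives \eqref{stab}, and uniqueness follows.
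\end{proof}

\section{Remarks on the boundary data}\label{remarks}

\begin{remark}[Four fields suffice]
Theorem~\ref{main} holds for every $J\ge4$. By Lemma~\ref{jets} and compactness, we can choose the $h_i$ in Lemma~\ref{count} so that $t\mapsto(\nabla U_t(x),\nabla(\nabla\cdot U_t)(x))$ maps $\R^N$ onto $\R^{n\times n}\times\R^n$ for all $x\in\overline\Omega$. Then $\Phi(\zeta,\cdot)$ has rank $n$ whenever $(v_0,q)\ne0$. This is clear if $v_0\ne0$. If $v_0=0$, it holds because $Aq$ takes every value in $\R^n$ as $A$ ranges over the symmetric trace-free matrices.

On the compact set $K_l=\{\zeta\in K:|v_0|+|q|\ge1/l\}$, $l\in\mathbb N$, the largest $n\times n$ minor is thus bounded away from zero, and the bound in \eqref{slab} improves to $C_l\varepsilon^n$. So the tuples with a common zero in $K_l$ have measure at most $C_l\varepsilon^{nJ-3n}$. If $(v_0,q)=0$, then $\Phi=(\nabla\cdot U_t(x))\,p$, and the same count for $\nabla\cdot U_t$ on $\overline\Omega$ gives the bound $C\varepsilon^{J-n}$. Both exponents are positive for $J\ge4$, so the bad tuples form a countable union of null sets.
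\end{remark}

\begin{remark}[The $C^{1,\alpha}$ topology]
In \cite{L} the boundary data are perturbed in $C^{1,\alpha}(\partial\Omega)$, although the solutions may then leave $C^2(\overline\Omega)$. Uniqueness and the $C^0$ estimate of \cite{L} also hold on a neighborhood of $\mathcal U$ in that topology.

To see this, perturb a fixed element of $\mathcal U$ by at most $\varepsilon$ in $C^{1,\alpha}$. Let $z^{(j)}$ be the resulting change in $u^{(j)}$, and let $d(x)=\operatorname{dist}(x,\partial\Omega)$. The global $C^{1,\alpha}$ Schauder estimate gives $\|z^{(j)}\|_{C^{1,\alpha}(\overline\Omega)}\le C\varepsilon$. The interior estimate on $B(x,d(x)/2)$, applied to $z^{(j)}$ minus its first order Taylor polynomial at $x$, then gives $|\nabla^2z^{(j)}|\le C\varepsilon d^{\alpha-1}$.

Let $D$ be the $C^2$ distance between the two sets of perturbed internal data, which we may assume finite, and let $\sigma=\sup_\Omega(|a|+|b|)$. The first equality in \eqref{difference}, applied to $u^{(j)}+z^{(j)}$, yields
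\[
|(\tilde L-L)u^{(j)}|\le CD+C\varepsilon\big(|\nabla a|+|\nabla b|+\sigma d^{\alpha-1}\big).
\]
For small $\varepsilon$, condition \eqref{rank} therefore gives, in place of \eqref{pointwise},
\[
|a|+|\nabla a|+|\nabla b|\le C\big(D+|b|+\varepsilon\sigma d^{\alpha-1}\big).
\]
Since $d(\psi(t))=t$ and $t^{\alpha-1}$ is integrable, Gronwall's inequality gives $|b|\le C(D+\varepsilon\sigma)$. The same bound follows for $|a|$ outside a fixed thin collar of $\partial\Omega$, and then inside the collar by integrating $\nabla a$ along the normals. Hence $\sigma\le C(D+\varepsilon\sigma)$, and $\sigma\le2CD$ when $\varepsilon$ is small.
\end{remark}

\end{document}
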